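\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GC}{\ensuremath{\mathcal{GC}^2}}
\newcommand{\GP}{\ensuremath{\mathcal{GP}^2}}
\newcommand{\muGC}{\ensuremath{\mu\mathcal{GC}^2}}
\newcommand{\muGP}{\ensuremath{\mu\mathcal{GP}^2_{<}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\up}{\mathrm{up}}

\begin{document}
\title{Finite Satisfiability for the Guarded Two-Variable Fragment
with Counting and Fixpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}
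\maketitle

\begin{abstract}
We prove that finite satisfiability for the guarded two-variable
fragment with counting quantifiers remains EXPTIME-complete when least
and greatest fixpoint operators are added, even together with local
Presburger constraints and guarded comparisons of ordered data.
Smallest finite models cease to be of elementary size: a tower of
exponentials of polynomial height is always sufficient and sometimes
necessary. One individual constant makes the problem undecidable.
\end{abstract}

\section{Introduction}

The \emph{guarded two-variable fragment with counting}, \GC, allows us
to count the neighbours of an element, but it cannot express
reachability or acyclicity. We write \muGC{} for its extension by least
and greatest fixpoint operators. We write \muGP{} for the larger logic
which also has linear inequalities between numbers of neighbours
(\emph{local Presburger constraints}) and order comparisons between
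rational data attached to neighbouring elements.
Pratt-Hartmann~\cite{ph07} proved that finite satisfiability for \GC{}
is in EXPTIME, extending a theorem of Lutz, Sattler and
Tendera~\cite{lst05} on the description logic $\mathcal{ALCQI}$. In this
paper we obtain the same bound for the whole of \muGP, with numbers
written in binary and no restriction on the alternation of fixpoints.
The bound is tight, as \GC{} is already EXPTIME-hard.

Previous results on finite models treat counting and fixpoints
separately. On the side of counting, finite satisfiability for \GP, the
extension of \GC{} by local Presburger constraints, was shown decidable
by Bednarczyk \emph{et al.}~\cite{bopt21} and placed in EXPTIME by
Benedikt, Lu and Tan~\cite{blt25}. On the side of fixpoints,
Boja\'nczyk~\cite{boj02} decided finite satisfiability for the two-way
$\mu$-calculus, and B\'ar\'any and Boja\'nczyk~\cite{bb12} did so for
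guarded fixpoint logic. Neither of these logics can count. For the
two-way $\mu$-calculus with graded modalities, satisfiability over
\emph{arbitrary} structures is in EXPTIME (Bonatti \emph{et
al.}~\cite{blmv08}), but this says nothing about finite ones. Likewise,
the finite-model results of Bednarczyk and Kiero\'nski~\cite{bk22} on
description logics with regular role expressions exclude either inverse
roles or counting. To our knowledge, even the decidability of finite
satisfiability was open for the two-way graded $\mu$-calculus, and for
$\mathcal{ALCQI}$ with regular role expressions. Both are covered here.

Two obvious further extensions are impossible. With three variables,
the guarded fragment with counting is undecidable
(Gr\"adel~\cite{gra99}). And we show that finite satisfiability for
\muGC{} becomes undecidable if one predicate can be forced to have a
single instance. In particular, the global cardinality constraints which
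Benedikt \emph{et al.}~\cite{blpt26} recently added to \GP, preserving
decidability, cannot be added in the presence of fixpoints.

Finitely satisfiable \GC-sentences have models of doubly exponential
size (see~\cite{ph07}). For \muGC{} there is no elementary bound: we show
that the worst-case size of a smallest model is a tower of exponentials
of polynomial height. The decision procedure therefore has to detect
models far too large to be described by their cardinalities. As
in~\cite{ph07}, we translate the sentence into linear constraints, but
now there are infinitely many of these, indexed by tuples of rationals
and invariant under order automorphisms. Non-negative rational
solvability of such systems was decided by Hofman and Lasota~\cite{hl18}
when each equation is indexed by a single rational, and by Ghosh, Hofman
and Lasota~\cite{ghl23} for tuples of \emph{unordered} data. Our main
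technical result, Theorem~\ref{theo:systems}, handles ordered tuples of
any length.

Section~\ref{sec:prelim} defines the logic and replaces fixpoints by
data. Section~\ref{sec:trans} turns the resulting sentence into a linear
system, and Section~\ref{sec:main} solves that system.
Sections~\ref{sec:size} and~\ref{sec:const} contain the lower bound on
model size and the undecidability result.

\section{Preliminaries}
\label{sec:prelim}

Put $\exp_0(z)=z$ and $\exp_{j+1}(z)=2^{\exp_j(z)}$. A quantity is
\emph{elementary in} $z$ if it is at most $\exp_c(z)$ for an absolute
constant $c$. All structures are finite and non-empty.

A signature consists of predicates and \emph{data symbols}, all of arity
at most~2. A structure $\fA$ with domain $A$ interprets an $r$-ary data
symbol as a function $A^r\to\Q$. The only individual variables are $x$
and $y$, and $\bar u,\bar v$ denote tuples of them. A \emph{data term}
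has the form $d(\bar u)$, with $d$ a data symbol. The \emph{atoms} are
$p(\bar u)$ for a predicate $p$, equalities $u\approx v$, comparisons
$s<t$ of data terms, and $X(\bar u)$ for a unary or binary relation
variable $X$. A \emph{guard} is an atom $p(x,y)$ or $p(y,x)$, where $p$
is a binary predicate or $\approx$.

\begin{definition}
The formulas of \muGP{} are built from atoms using $\neg,\wedge,\vee$
and the following constructs:
\begin{enumerate}
\item $\forall u\,\phi$ and $\exists u\,\phi$, where $\phi$ has at most
one free individual variable;
\item $\sum_j c_j\cdot\#u[\gamma_j\wedge\phi_j]\geq c$, where the
$\gamma_j$ are guards and $c_j$, $c$ are integers written in binary;
\item $[\mu X\bar u.\phi](\bar v)$ and $[\nu X\bar u.\phi](\bar v)$,
where the distinct variables $\bar u$ include the free individual
variables of $\phi$, and $X$ is positive in $\phi$.
\end{enumerate}
Here $\#u[\chi]$ is the number of values of $u$ satisfying $\chi$, and
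$\mu$, $\nu$ denote least and greatest fixpoints. \emph{Positive} means
that each free occurrence lies under an even number of negations and
negative coefficients, counted together. The fragment \muGC{} has no data
symbols and uses~2 only with a single summand, of coefficient $\pm1$.
\end{definition}

Guarded $\forall$, $\exists$, $\exists_{\leq C}$ and $\exists_{\geq C}$
are special cases of~2. Writing out $\exists_{=C}u(\gamma\wedge\phi)$
duplicates $\phi$. However, $\phi$ then occurs in both polarities, so it
has no free relation variables and can first be named, under the guard
$\gamma$, by a new predicate. Thus this quantifier costs nothing either.
We write $\lVert\psi\rVert$ for the length of $\psi$.

In a finite structure, the well-foundedness demanded by a least fixpoint
can be certified by rational ranks. The ranks in the next lemma are a
form of the signatures of Streett and Emerson~\cite{se89}.

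\begin{lemma}
\label{lma:nf}
From a \muGP-sentence $\psi$ we can compute, in polynomial time, a
sentence $\phi$ which is satisfiable over the same finite domains as
$\psi$ and has the form
\begin{equation}
\label{eq:nf}
\begin{split}
\forall x\,\alpha\;\wedge\;
&\bigwedge_h\forall x\forall y\,(e_h(x,y)\to\beta_h)\;\wedge\;
\bigwedge_{1\leq j\leq l}\exists x\,\alpha_j\\
\wedge\;&\bigwedge_{1\leq i\leq m}\forall x\Big(p_i(x)\to
\sum_r c_{ir}\cdot\#y[\gamma_{ir}\wedge\beta_{ir}]\geq C_i\Big).
\end{split}
\end{equation}
Here $l,m\geq1$, the $e_h$ and $p_i$ are predicates, the $\gamma_{ir}$
are guards, and $\alpha,\alpha_j,\beta_h,\beta_{ir}$ contain no
quantifiers, counting terms, fixpoints or relation variables.
\end{lemma}

\begin{proof}
Delete vacuous quantifiers and push negations inwards, replacing each
summand $c\cdot\#u[\gamma\wedge\chi]$ with $c<0$ by
$c\cdot\#u[\gamma]+|c|\cdot\#u[\gamma\wedge\neg\chi]$. Afterwards
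negation applies only to atoms without relation variables, and negative
coefficients only to terms $\#u[\gamma]$. Assume that each relation
variable $X$ is bound just once, with body $\phi_X$.

Let $\theta$ range over occurrences of subformulas. The
\emph{components} of a conjunction, disjunction or formula of type~1 are
its immediate subformulas. Those of a formula of type~2 are the $\phi_j$
with $c_j>0$. The only component of $X(\bar v)$, and of the fixpoint
formula binding $X$ with arguments $\bar v$, is $\phi_X$, with $\bar u$
read as $\bar v$. Other literals have no components.

We recall the evaluation game on $\fA$. A \emph{position} is some
$\theta$ with an assignment to its free individual variables. Its
\emph{successors} are the positions of its components consulted in
evaluating it, so its truth-value is a monotone function of theirs.
Verifier selects a set of successors whose truth would suffice, and
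Falsifier selects a member of that set. A player unable to move loses.
Verifier loses an infinite play just in case, for some $\mu$-bound $X$,
the play eventually stays within $\phi_X$ and visits $X$-atoms infinitely
often. This is the usual parity game for fixpoint logic, with each
monotone function written in disjunctive normal form. Hence
$\fA\models\psi$ if and only if Verifier has a winning strategy, if and
only if she has a positional one~\cite{ej91,gra07}.

For each $\theta$, with free individual variables $\bar w$, introduce a
predicate $t_\theta(\bar w)$. For each $\mu$-bound $X$ such that $\theta$
lies within $\phi_X$ (possibly $\theta=\phi_X$), introduce a data symbol
$r_{X,\theta}(\bar w)$. Obtain $\theta^\sharp$ from $\theta$ by replacing
each component $\theta'$, with arguments $\bar w'$, by
\begin{equation}
\label{eq:step}
t_{\theta'}(\bar w')\wedge
\bigwedge_X r_{X,\theta}(\bar w)\geq r_{X,\theta'}(\bar w').
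\end{equation}
Here $X$ ranges over the $\mu$-bound variables whose bodies contain both
$\theta$ and $\theta'$, and the inequality for $X$ is made strict if
$\theta$ is an $X$-atom. For fixpoint formulas and $X$-atoms,
$\theta^\sharp$ is~\eqref{eq:step} itself. Let $\phi$ be
$t_\psi\wedge\bigwedge_\theta\forall\bar w\,
(t_\theta(\bar w)\to\theta^\sharp)$. Renaming variables, moving $0$-ary
$t_\theta$ inside quantifiers and adding trivial conjuncts puts $\phi$ in
the form~\eqref{eq:nf}.

If $\fA\models\phi$, let Verifier always select the successors for
which~\eqref{eq:step} holds. She is never stuck. In an infinite play lost
by her, some rank would eventually never increase, yet decrease
infinitely often. This is impossible in a finite structure, so
$\fA\models\psi$.

Conversely, fix a positional winning strategy for $\psi$, and let the
$t_\theta$ mark the positions reachable under it. For a reachable position
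within $\phi_X$, let its $X$-rank be the greatest number of moves out of
$X$-atoms on a path which starts there, follows the strategy and stays
within $\phi_X$. This number is finite, since otherwise a reachable cycle
would give a losing play. Every selected successor
satisfies~\eqref{eq:step}, so by monotonicity $\phi$ holds.
\end{proof}

\begin{remark}
The same proof applies to simultaneous fixpoints: read $\phi_X$ as the
collection of bodies bound together with $X$, and an $X$-atom as an atom
of any variable in that block. Regular role expressions are thereby
accommodated, with one relation variable for each state of an automaton.
\end{remark}

Fix $\phi$ of the form~\eqref{eq:nf}. Our types record actual data. A
\emph{2-type} assigns a truth-value to every atom $p(\bar u)$ and a
rational to every data term. A \emph{1-type} does the same for the atoms
and terms not containing $y$. An element $a$ of a structure has a 1-type
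$\tp[a]$, and distinct elements $a,b$ have a 2-type $\tp[a,b]$. For a
2-type $\tau$, let $\tp_1(\tau)$ be the 1-type it contains, and let
$\tau^{-1}$ be the result of exchanging $x$ and $y$. Call $\tau$
\emph{silent} if it makes all guards false.

A 1-type is \emph{admissible} if it satisfies $\alpha$ and every
$e_h(x,x)\to\beta_h(x,x)$. A 2-type $\tau$ is \emph{admissible} if it is
not silent and both $\tau$ and $\tau^{-1}$ satisfy every
$e_h(x,y)\to\beta_h$.

Define $\bw(\tau),\bd(\pi)\in\Z^m$ as follows. If $p_i(x)$ is false in
the type concerned, the $i$th component is $0$. Otherwise
\begin{align*}
\bw(\tau)_i&=\sum\{c_{ir}:\tau\models\gamma_{ir}\wedge\beta_{ir}\},\\
\bd(\pi)_i&=C_i-\sum\{c_{ir}:\pi\models(\gamma_{ir}\wedge\beta_{ir})(x,x)\},
\end{align*}
the sums being over $r$. Silent types have $\bw(\tau)=\mathbf 0$. The
counting conjuncts of $\phi$ hold at $a$ if and only if, componentwise,
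\begin{equation}
\label{eq:count}
\sum_{b\neq a}\bw(\tp[a,b])\geq\bd(\tp[a]).
\end{equation}

\section{Transformation into a linear system over ordered data}
\label{sec:trans}

Let $G$ be the group of order automorphisms of $\Q$. For finite
$S\subseteq\Q$, let $G_S$ be the subgroup fixing $S$ pointwise. The
\emph{intervals of} $S$ are the $|S|+1$ maximal intervals in
$\Q\setminus S$. Two tuples lie in the same $G_S$-orbit exactly when their
entries are ordered in the same way, both among themselves and relative
to $S$.

\begin{definition}
A \emph{system} of dimension $(k,n)$, where $k,n\geq1$, has a
$G$-invariant set of \emph{rows} and a $G$-invariant set of
\emph{columns}. Each row or column is a label from a finite set together
with a tuple of rationals, called its \emph{values}. The length of the
tuple depends only on the label, and is at most $k$ for rows and $n$ for
columns. To each column $g$ is assigned a finite integer combination
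$\bv(g)$ of rows, involving only values of $g$, so that
$\bv(\sigma g)=\sigma\bv(g)$ for $\sigma\in G$. For a finite multiset
$\xi$ of columns, put $\bv(\xi)=\sum_{g\in\xi}\bv(g)$. We call $\xi$ a
\emph{solution} if $\bv(\xi)=0$.
\end{definition}

A system is described by listing one column $g$ from each $G$-orbit,
together with $\bv(g)$. A $G_S$-invariant set of columns is described by
listing its orbits.

We construct a system $\cE$ from $\phi$. An element of a model will be
represented by a chain of columns which adds up the left-hand side
of~\eqref{eq:count} one neighbour at a time. The partial sums are kept
small by the Steinitz lemma, as in Eisenbrand and Weismantel~\cite{ew18}.
That lemma states that vectors in $\mathbb{R}^m$ of norm at most $\Delta$
which sum to zero can be ordered so that all partial sums have norm at
most $m\Delta$~\cite{gs80}. After a cyclic shift, any chosen vector comes
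first and the bound is $2m\Delta$.

Let $\Delta\geq1$ be the least integer bounding the maximum norms of all
$\bw(\tau)$ and $\bd(\pi)$, and let
$U=\{-2m\Delta,\dots,2m\Delta\}^m$. The rows of $\cE$ are
$\langle\tau\rangle$, for each 2-type $\tau$, and
$\langle\pi,\bu,t\rangle$, for each 1-type $\pi$, $\bu\in U$ and $t\in\Q$.
The columns and their vectors are
\begin{align*}
\mathrm{start}(\pi,t)&:\quad\langle\pi,-\bd(\pi),t\rangle,\\
\mathrm{link}(\tau,\bu,t,t')&:\quad
 \langle\pi,\bu+\bw(\tau),t'\rangle-\langle\pi,\bu,t\rangle
 +\langle\tau\rangle-\langle\tau^{-1}\rangle,\\
\mathrm{slack}(\pi,\bu,i,t,t')&:\quad
 \langle\pi,\bu-\mathbf 1_i,t'\rangle-\langle\pi,\bu,t\rangle,\\
\mathrm{stop}(\pi,t)&:\quad-\langle\pi,\mathbf 0,t\rangle.
\end{align*}
Here $\pi$ and $\tau$ are admissible, $\pi=\tp_1(\tau)$ in the second
line, $t<t'$, $\mathbf 1_i$ is the $i$th unit vector, and all vectors
appearing inside rows must lie in $U$. The values of a row or column are
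the rationals in its type together with its \emph{time-stamps} $t,t'$.
Everything else belongs to the label. The dimensions of $\cE$ are
polynomial in $\lVert\phi\rVert$, and its description can be computed in
exponential time.

Let $\zeta$ be an interpretation of the $0$-ary predicates and $0$-ary
data symbols, and let $S_\zeta$ be the set of rationals it uses. Let
$P_\zeta$ be the $G_{S_\zeta}$-invariant set of columns whose types agree
with $\zeta$.

\begin{lemma}
\label{lma:reduction}
The sentence $\phi$ has a finite model extending $\zeta$ if and only if,
for each $j\leq l$, some solution over $P_\zeta$ contains a column
$\mathrm{start}(\pi,t)$ with $\pi\models\alpha_j$. Given such solutions,
there is a model of size polynomial in their total size.
\end{lemma}

\begin{proof}
Let $\fA$ be a model extending $\zeta$, and let $a\in A$. Take the vector
$-\bd(\tp[a])$ and a vector $\bw(\tp[a,b])$ for each $b$ such that
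$\tp[a,b]$ is not silent. By~\eqref{eq:count}, we can add vectors
$-\mathbf 1_i$ to make the sum zero. Order these vectors by the Steinitz
lemma, with $-\bd(\tp[a])$ first. Using time-stamps $0,1,2,\dots$, we get a
start column, a sequence of link and slack columns, and a stop column. In
their sum, all rows $\langle\pi,\bu,t\rangle$ cancel. Summing over all
$a$, the contributions of $(a,b)$ and $(b,a)$ to the remaining rows cancel
too. This solution serves for every $j$.

Conversely, let $\xi$ be twice the sum of the given solutions. Regard its
link and slack columns as arcs between rows $\langle\pi,\bu,t\rangle$. The
equation $\bv(\xi)=0$ says that they form a flow from the start columns to
the stop columns. Time-stamps increase along arcs, so there are no cycles,
and the flow decomposes into paths. Each path $a$ has a fixed admissible
1-type $\pi_a$, and the vectors $\bw(\tau)$ of its link columns sum to at
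least $\bd(\pi_a)$.

For every $\tau$, the links of type $\tau$ and those of type $\tau^{-1}$
are equally many, and their number is even. So we can divide the links into
pairs of mutually inverse types, even where $\tau=\tau^{-1}$. Order each
pair, and number the pairs $1,\dots,R$. As domain, take all $(a,i)$ with
$a$ a path and $i\in\Z/(2R+1)\Z$, and give $(a,i)$ the 1-type $\pi_a$. If
the $r$th pair consists of a link of type $\tau$ on $a$ and a link of type
$\tau^{-1}$ on $b$, put
\[
\tp[(a,i),(b,i+r)]=\tau\qquad\text{for all }i.
\]
The residues $\pm1,\dots,\pm R$ are non-zero and distinct. Hence only
distinct elements are joined, and no two elements are joined twice. Give
all remaining pairs silent types. Each $(a,i)$ now has exactly one
neighbour for each link on $a$, so~\eqref{eq:count} holds. Admissibility
gives the universal conjuncts of $\phi$, and the specified start columns
give the existential ones.
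\end{proof}

\section{Main result}
\label{sec:main}

Fix any system of dimension $(k,n)$, and let $V$ be the rational vector
space having its rows as a basis. The values of a vector are those of the
rows occurring in it. We approximate the equation $\bv(\xi)=0$ as follows.
Let $N^0_S$ be the space of vectors whose coefficients sum to zero over
each $G_S$-orbit of rows, and put
\[
N^d_S=\bigcap\{N^0_{S\cup T}:T\subseteq\Q,\ |T|\leq d\}.
\]
Thus $N^{d+1}_S\subseteq N^d_{S\cup\{a\}}$ for all $a$. Also
$N^k_S=\{0\}$, since a row with set of values $T$ forms a
$G_{S\cup T}$-orbit by itself.

Let $P$ be a $G_S$-invariant set of columns. An \emph{$(S,d)$-witness} for
$g$ over $P$ is a finite multiset $\xi$ of columns from $P$ such that
$g\in\xi$ and $\bv(\xi)\in N^d_S$. Let $\core_d(S,P)$ be the set of columns
having such a witness. This set is $G_S$-invariant, and it is monotone in
$P$. We want $\core_k(S,P)$, the set of columns occurring in solutions over
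$P$. The set $\core_0(S,P)$ can be found by ordinary linear programming,
with one unknown for each $G_S$-orbit in $P$, because the orbit sums of
$\bv(g)$ depend only on the orbit of $g$.

To pass from $d$ to $d+1$, we sweep through the intervals of $S$. This
generalizes the forward and backward tests used for continuous Petri nets
by Fraca and Haddad~\cite{fh15}. A \emph{directed interval} is an interval
$I$ of $S$ with an order $\lhd$ which is either $<$ or $>$. Given $I$, $P$
and $d$, put $Z_0=\emptyset$ and, for $a\in I$,
\begin{align*}
P_{j,a}&=\{h\in P:(h,b)\in Z_j\text{ for each value }b\in I
 \text{ of }h\text{ with }b\lhd a\},\\
Z_{j+1}&=\{(g,a):a\in I\text{ is a value of }g\text{ and }
 g\in\core_d(S\cup\{a\},P_{j,a})\}.
\end{align*}
By induction, the $Z_j$ are $G_S$-invariant and increase with $j$, and
$P_{j,a}$ is $G_{S\cup\{a\}}$-invariant. Say that $g\in P$ \emph{survives}
in $(S,P,d)$ if $g\in\core_0(S,P)$ and, for each directed interval $I$ and
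each value $a\in I$ of $g$, the pair $(g,a)$ belongs to some $Z_j$.

\begin{lemma}
\label{lma:sound}
Every member of $\core_{d+1}(S,P)$ survives in $(S,P,d)$.
\end{lemma}

\begin{proof}
Let $\xi$ be an $(S,d+1)$-witness over $P$. It is also an $(S,0)$-witness.
Let $a_1\lhd a_2\lhd\cdots$ be the values in $I$ of its columns. We show by
induction on $i$ that $(h,a_i)\in Z_i$ whenever $h\in\xi$ has the value
$a_i$. The inductive hypothesis puts all of $\xi$ in $P_{i-1,a_i}$, and
$\bv(\xi)\in N^d_{S\cup\{a_i\}}$. So all of $\xi$ lies in
$\core_d(S\cup\{a_i\},P_{i-1,a_i})$.
\end{proof}

We shall prove that, if all of $P$ survives, then $P=\core_{d+1}(S,P)$.
Four lemmas are needed. The first says that a vector which is balanced at
$a$ is insensitive to small movements of $a$.

\begin{lemma}
\label{lma:slide}
Let $w\in N^d_{S\cup\{a\}}$. Let $K$ be a closed interval with endpoints
$a,a'$ which contains no element of $S$ and no value of $w$ other than $a$.
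If $\sigma\in G_S$ maps $a$ to $a'$ and fixes the other values of $w$, then
$w-\sigma w\in N^{d+1}_S$.
\end{lemma}

\begin{proof}
Let $|T|\leq d+1$. If $T$ misses $K$, each row of $w$ lies in the same
$G_{S\cup T}$-orbit as its image, so $w-\sigma w\in N^0_{S\cup T}$.
Otherwise $T_0=T\setminus K$ has at most $d$ elements, whence
$w\in N^0_{S\cup T_0\cup\{a\}}$. The position of any value of $w$ relative
to the points of $K$ is determined by its position relative to $a$. So,
among the rows of $w$, the $G_{S\cup T_0\cup\{a\}}$-orbit determines the
$G_{S\cup T}$-orbit, and $w\in N^0_{S\cup T}$. The same reasoning with $a'$
gives $\sigma w\in N^0_{S\cup T}$.
\end{proof}

The second lemma cancels a vector of $N^0_S$ against its own translates.
The alternating sum in the proof is an Euler characteristic, of the kind
used in~\cite{hss22} to study representations of $G$.

\begin{lemma}
\label{lma:euler}
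Let $w\in N^0_S$ have at most $r$ values, where $r\geq1$. There are
$\sigma_j\in G_S$ and integers $c_j$ such that
\[
\sum_j c_j\sigma_jw=0,\qquad\sum_jc_j=1,\qquad
\sum_j|c_j|\leq(2r)^{(|S|+1)2^r}.
\]
\end{lemma}

\begin{proof}
If all values of $w$ are in $S$, then $w=0$. Otherwise, let
$a_1<\dots<a_s$ ($s\geq1$) be its values in some interval $I$ of $S$.
Choose $p_1<\dots<p_{s-1}<c<q_2<\dots<q_s$ in $I$. Take automorphisms, equal
to the identity outside $I$, which map $(a_1,\dots,a_s)$ as follows:
\begin{align*}
\rho_i&:\ (p_1,\dots,p_{i-1},c,q_{i+1},\dots,q_s)&&(1\leq i\leq s),\\
\rho'_i&:\ (p_1,\dots,p_i,q_{i+1},\dots,q_s)&&(1\leq i<s).
\end{align*}
Put $w'=\sum_i\rho_iw-\sum_i\rho'_iw$. The $2s-1$ coefficients here sum
to~$1$.

We claim that $w'\in N^0_{S\cup\{c\}}$. Take a row of $w$. The
$G_{S\cup\{c\}}$-orbit of any of its images is determined by the
$G_S$-orbit of the row and the place of $c$ among the values of the image
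in $I$. Count the images for each place, with signs. If the row has no
values in $I$, the total is $1$. Otherwise it is $1$ for coincidence with
any given value, $-1$ for any given gap between consecutive values, and $0$
before the first value or after the last. These totals depend only on the
$G_S$-orbit of the row, so the claim follows from $w\in N^0_S$.

Now $w'$ has at most $s-1$ values in each of the two intervals into which
$c$ divides $I$, and has no new values outside $I$. Repeat the operation
with $w'$ and $S\cup\{c\}$. Each original interval is cleared of values in
fewer than $2^r$ steps, and we end with the zero vector. Composing the
steps gives the required combination.
\end{proof}

The third lemma is akin to the canonical ordering theorems of Ramsey theory
(see~\cite{fg93}). We extend $\lhd$ by putting $a\lhd\infty$ for all
$a\in I$.

\begin{lemma}
\label{lma:lead}
Let $P$ be a non-empty $G_S$-invariant set of columns, and let $\preceq$ be
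a $G_S$-invariant total preorder on $P$ with no greatest element. Then there
are a directed interval $I$ of $S$ and a map $\lambda:P\to I\cup\{\infty\}$,
commuting with $G_S$ and not constantly $\infty$, such that $\lambda(g)$ is
either $\infty$ or a value of $g$, and $g\preceq h$ implies
$\lambda(h)\unlhd\lambda(g)$.
\end{lemma}

\begin{proof}
Call $D\subsetneq P$ a \emph{cut} if it is downward closed and its
$G_S$-translates cover $P$. Any two downward closed sets are comparable
under inclusion. Choose representatives of the finitely many orbits in $P$,
and let $g$ be greatest among them. Then $\{h:h\preceq g\}$ is a cut,
invariant under the automorphisms fixing $S$ and the values of $g$. So we
may choose a cut $D$ and a finite set $T$, disjoint from $S$, such that $D$
is $G_{S\cup T}$-invariant and $|T|$ is as small as possible. Clearly
$T\neq\emptyset$.

For $a\in T$, let $I_a$ be the interval of $S\cup T\setminus\{a\}$
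containing $a$. For $b\in I_a$, let $D[a/b]$ be the image of $D$ under any
member of $G_{S\cup T\setminus\{a\}}$ taking $a$ to $b$. The union of these
sets is downward closed and $G_{S\cup T\setminus\{a\}}$-invariant, and it
contains $D$. By minimality, it is $P$. All increasing pairs from $I_a$ lie
in a single orbit of this group, so $D[a/b]$ is either constant or strictly
monotone in $b$. It is not constant, as $D\neq P$. Hence $D[a/b]$ grows to
exhaust $P$ as $b$ tends to one end, $e_a$, of $I_a$.

Suppose that $T$ has distinct elements $a,a'$. Choose $b$ strictly between
$a$ and $e_a$, and $b'$ strictly between $a'$ and $e_{a'}$. These two ranges
are intervals of $S\cup T$. If they coincide, then $e_a=a'$ and $e_{a'}=a$,
and we take $b$ nearer than $b'$ to $a'$. By symmetry, assume
$D[a/b]\subseteq D[a'/b']$. Members of $G_{S\cup T\cup\{b'\}}$ preserve
$D[a'/b']$, and can move $b$ arbitrarily far towards $e_a$. Thus
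$D[a'/b']=P$, a contradiction.

So $T=\{a\}$, and $I=I_a$ is an interval of $S$. Direct $I$ so that $D[a/b]$
shrinks as $b$ advances. For $g\in P$, the set $\{b:g\in D[a/b]\}$ is a
non-empty initial segment of $I$, invariant under the automorphisms fixing
$S$ and the values of $g$. Either it is all of $I$, and we put
$\lambda(g)=\infty$, or its endpoint is a value of $g$, which we take as
$\lambda(g)$. The stated properties follow, since each $D[a/b]$ is downward
closed and different from $P$.
\end{proof}

The fourth lemma is a version of Ramsey's theorem. An \emph{$L$-grid}
consists of $S$ and $L$ points from each interval of $S$. Any set of at most
$L$ rationals can be moved into any $L$-grid by a member of $G_S$.

\begin{lemma}
\label{lma:ramsey}
Given $r,c,L\geq1$, there is $L'\leq\exp_{O(r)}(c+L+r+|S|)$ with the
following property. If the tuples of length at most $r$ over an $L'$-grid
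are coloured with $c$ colours, then on some $L$-grid inside it the colour of
a tuple depends only on its $G_S$-orbit.
\end{lemma}

\begin{proof}
We use the bound of Erd\H{o}s and Rado~\cite{er52}: every $c'$-colouring of
the $r$-subsets of a set of size $\exp_{O(r)}(c'+s)$ has a homogeneous
subset of size $s\geq r$. Number the points in each interval $1,\dots,L'$.
Colour an $r$-set $H$ of numbers by the table giving the colours of all
tuples built from $S$ and from points with numbers in $H$, these numbers
being recorded by their ranks in $H$. Take a homogeneous set of size
$(|S|+1)L+r$ and set aside its $r$ largest members. Divide the rest into
consecutive blocks of size $L$, and keep in the $j$th interval the points
numbered by the $j$th block. Two tuples in one orbit now use numbers in the
same pattern. Padding with the numbers set aside shows that they have the
same colour.
\end{proof}

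The lemma applies equally to columns, or to pairs of columns, if we colour a
tuple by the list of its colours under all labellings.

We can now prove the converse of Lemma~\ref{lma:sound}. The idea is that, if
there were no witness, a separating functional would assign sizes to the
columns. Either some column has the largest order of magnitude, which
contradicts the test $\core_0$, or none has, which contradicts one of the
sweeps.

\begin{lemma}
\label{lma:complete}
Suppose that every member of $P$ survives in $(S,P,d)$. Let $B\geq2$ be at
least $k$, $n$, $|S|$ and the length of the description of the system.
Suppose also that each member of $\core_0(S,P)$, and each member of any set
$\core_d(S\cup\{a\},P')$, has a corresponding witness of size at most $B$.
Then each $g_0\in P$ has an $(S,d+1)$-witness over $P$ of size at most
$\exp_{O(n)}(B)$.
\end{lemma}

\begin{proof}
Let $J$ be one more than the number of $G_S$-orbits of pairs of columns, and
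put $M_j=B^{2^j}$ for $0\leq j\leq J$. Let $E$ be the bound in
Lemma~\ref{lma:euler} for $r=nB$, and put
\[
\eta=1/(2BEM_J),\qquad L_2=3nBE.
\]
The numbers $J$, $1/\eta$ and $L_2$ are elementary in $B$. By
Lemma~\ref{lma:ramsey}, choose $L_1\geq L_2$ so that any colouring of the
columns over an $L_1$-grid with $1/\eta+1$ colours depends only on orbits
over some $L_2$-grid inside it. Then choose $L$ so that any colouring of
pairs of columns over an $L$-grid with $J+2$ colours depends only on orbits
over some $L_1$-grid inside it. We may take $L\leq\exp_{O(n)}(B)$. Fix an
$L$-grid $F$.

It suffices to show that some $G_S$-translate of $g_0$ has an
$(S,d+1)$-witness over $P$ with all its values in $F$. For such witnesses
are the non-negative integer solutions, positive in a given coordinate, of a
finite homogeneous linear system whose size is elementary in $L+B$. By
Cramer's rule there is then one of size elementary in $L+B$, and we can
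translate it back.

Suppose that no translate has such a witness. Let $V_F$ be the span of the
rows over $F$. For each translate $g$ of $g_0$ over $F$, the vector
$-\bv(g)$ lies outside the polyhedral cone generated by $N^{d+1}_S\cap V_F$
and the $\bv(h)$ with $h\in P$ over $F$. Apply Farkas' lemma for each such
$g$, and add the results. We obtain a linear functional $f$ on $V_F$,
vanishing on $N^{d+1}_S\cap V_F$, such that
\[
|g|:=f(\bv(g))
\]
is non-negative for all $g\in P$ over $F$, and positive when $g$ is a
translate of $g_0$.

Colour a pair $(g,h)$ from $P$ over $F$ by the least $j\leq J$ such that
$|g|\leq M_j|h|$, or by $\infty$ if there is none. Pass to an $L_1$-grid
$F_1$ on which the colour depends only on the orbit. Fewer than $J$ colours
occur there, so some $j\in\{1,\dots,J\}$ is unused. Put $M=M_{j-1}\geq B$.
Over $F_1$, the inequality $|g|\leq M^2|h|$ implies $|g|\leq M|h|$. Hence
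\[
g\preceq h\quad:\Longleftrightarrow\quad|g|\leq M|h|
\]
is a total preorder on the members of $P$ over $F_1$, and it depends only on
the orbit of $(g,h)$. Since any three columns can be moved into $F_1$, it
extends to a $G_S$-invariant total preorder on $P$.

\medskip\noindent
\textbf{Case 1:} $P$ has a greatest element $u$. Scale $f$ so that the
maximum of $|g|$, for $g\in P$ over $F_1$, is $1$. This is possible because
$F_1$ carries a translate of $g_0$. Every translate $u'$ of $u$ is also
greatest, so $|u'|\geq1/M$ if $u'$ is over $F_1$. Colour $g$ by
$\lfloor|g|/\eta\rfloor$, and pass to an $L_2$-grid $F_2\subseteq F_1$ on
which the sizes of columns in the same orbit differ by less than $\eta$.

Since $u$ survives, it has an $(S,0)$-witness $\xi$ of size at most $B$.
Apply Lemma~\ref{lma:euler} to $w=\bv(\xi)$, obtaining at most $E$ terms
$c_j\sigma_j$. Composing them all with one member of $G_S$, we may assume
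that every $\sigma_j\xi$ is over $F_2$. Then
$f(\sigma_1w)\geq|\sigma_1u|\geq1/M$, and each $f(\sigma_jw)$ is within
$B\eta$ of $f(\sigma_1w)$. As $\sum_jc_j=1$, we get the contradiction
\[
0=\sum_jc_jf(\sigma_jw)\geq1/M-EB\eta>0.
\]

\medskip\noindent
\textbf{Case 2:} $P$ has no greatest element. Take $I$ and $\lambda$ from
Lemma~\ref{lma:lead}, and consider the sweep through $I$. Since every column
survives, there is a least $j$ such that $(g,\lambda(g))\in Z_{j+1}$ for some
$g$. Fix this $g$, put $a=\lambda(g)$, and let $\xi$ be an
$(S\cup\{a\},d)$-witness for $g$ over $P_{j,a}$, of size at most $B$. Every
$h\in\xi$ has $a\unlhd\lambda(h)$, since otherwise $(h,\lambda(h))\in Z_j$,
contrary to the choice of $j$.

Let $\sigma\in G_S$ move $a$ slightly forwards in the direction $\lhd$,
fixing all other values of $\xi$. For $h\in\xi$ we have
$\lambda(g)=a\lhd\lambda(\sigma h)$, so that $g\not\preceq\sigma h$. By
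Lemma~\ref{lma:slide}, $\bv(\xi)-\bv(\sigma\xi)\in N^{d+1}_S$. Both facts are
preserved by $G_S$, so we may assume that $\xi$ and $\sigma\xi$ are over
$F_1$. Then $|\sigma h|<|g|/M$ for every $h\in\xi$, and
\[
f(\bv(\sigma\xi))<B|g|/M\leq|g|\leq f(\bv(\xi)).
\]
This contradicts the vanishing of $f$ on $N^{d+1}_S\cap V_F$.
\end{proof}

\begin{theorem}
\label{theo:systems}
Let a system of dimension $(k,n)$, a finite set $S\subseteq\Q$ and a
$G_S$-invariant set of columns $P$ be given. Let $z\geq2$ bound $n$, $|S|+k$
and the length of the input. The set of columns occurring in solutions over
$P$ can be computed in time $z^{O(nk)}$. Each such column occurs in a
solution over $P$ of size at most $\exp_{O(nk)}(z)$.
\end{theorem}

\begin{proof}
We compute $\core_d(S',P')$ and bound its witnesses, for all $S'$ with
$|S'|+d\leq z$, by induction on $d\leq k$. For $d=0$, linear programming
suffices, and the witnesses have size elementary in $z$.

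For $d+1$, repeatedly delete from $P'$ the columns which do not survive in
$(S',P',d)$, until all remaining columns survive. By Lemma~\ref{lma:sound},
no column of an $(S',d+1)$-witness is ever deleted. By
Lemma~\ref{lma:complete}, every remaining column has such a witness. So the
result is $\core_{d+1}(S',P')$, and the bound on witnesses has grown by
$O(n)$ exponentials.

There are at most $Q=z(4z+1)^n$ orbits of columns under any $G_{S'}$
considered. Thus there are at most $Q+1$ rounds of deletion, each involving
at most $2(z+1)$ sweeps, and each sweep stabilizes within $nQ+1$ stages. By
invariance, $Z_{j+1}$ is determined by $\core_d(S'\cup\{a\},P'_{j,a})$ for a
single $a\in I$. Hence a call at depth $d+1$ makes $z^{O(n)}$ calls at depth
$d$, and does $z^{O(n)}$ further work. The total time is $z^{O(nk)}$.
\end{proof}

\begin{theorem}
\label{theo:main}
Finite satisfiability for \muGP, and for \muGC, is EXPTIME-complete.
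Moreover, there is a polynomial $p$ such that every finitely satisfiable
\muGP-sentence $\psi$ has a model of size at most
$\exp_{p(\lVert\psi\rVert)}(1)$.
\end{theorem}

\begin{proof}
Compute $\phi$ by Lemma~\ref{lma:nf}, and construct $\cE$. Up to the action
of $G$, there are exponentially many interpretations $\zeta$. For each of
them, test the condition in Lemma~\ref{lma:reduction} using
Theorem~\ref{theo:systems}. Here $k$ and $n$ are polynomial and $z$ is
exponential in $\lVert\psi\rVert$, which gives both upper bounds. Hardness is
inherited from \GC~\cite{ph07}.
\end{proof}

\section{The size of finite models}
\label{sec:size}

We show that the tower in Theorem~\ref{theo:main} is unavoidable, even
without data or Presburger constraints. Let $\cM$ be a finite multiset of
strictly increasing $m$-tuples of natural numbers, and let $\partial_i\cM$ be
the multiset obtained by deleting the $i$th entry of each tuple. Call $\cM$
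\emph{$\epsilon$-balanced} if it is non-empty and
$\lVert\partial_i\cM-\partial_j\cM\rVert_1\leq\epsilon|\cM|$ for all $i,j$.
That such distributions exist, and need tower-sized entries, is due to
Jakobsen, S{\o}rensen and Conitzer~\cite{jsc16}. We prove the versions we
need, using the stepping-up function of Erd\H{o}s and Hajnal
(see~\cite{grs90}).

\begin{lemma}
\label{lma:exists}
For all $m\geq2$ and $\epsilon>0$, there is an $\epsilon$-balanced multiset
of $m$-tuples.
\end{lemma}

\begin{proof}
Otherwise, for every $N$, each probability distribution $p$ on the increasing
$m$-tuples below $N$ satisfies
$\sum_{i,j}\lVert\partial_ip-\partial_jp\rVert_1\geq\epsilon$. By the minimax
theorem, there are functions $f_{ij}$ from $(m-1)$-tuples to $[-1,1]$ such
that
$\sum_{i,j}(f_{ij}(\partial_i\bar a)-f_{ij}(\partial_j\bar a))\geq\epsilon$
for every such tuple $\bar a$. For large $N$, Ramsey's theorem gives an
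$\bar a$ on whose $(m-1)$-subtuples each $f_{ij}$ varies by less than
$\epsilon/m^2$. This is a contradiction.
\end{proof}

\begin{lemma}
\label{lma:tower}
Let $m\geq3$ and $\epsilon_m=1/(28^m\,m!)$. If there is an
$\epsilon_m$-balanced multiset of $m$-tuples from $\{0,\dots,N-1\}$, then
$N>\exp_{m-3}(2)$.
\end{lemma}

\begin{proof}
The case $m=3$ is trivial. Let $m\geq4$, let $\cM$ be the multiset, and put
$\epsilon=\epsilon_m$ and $h=\lceil\log_2N\rceil$. It suffices to construct an
$\epsilon_{m-1}$-balanced multiset of $(m-1)$-tuples from $\{0,\dots,h-1\}$.
For then $h-1\geq\exp_{m-4}(2)$ by induction, and $N>2^{h-1}$.

Let $\delta(a,b)$ be the highest bit position at which $a$ and $b$ differ. For
$a<b<c$, the numbers $\delta(a,b)$ and $\delta(b,c)$ are distinct, and their
maximum is $\delta(a,c)$. The \emph{gaps} of a tuple are the values of
$\delta$ on consecutive entries. Put $\up(abc)=1$ if
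$\delta(a,b)<\delta(b,c)$, and $\up(abc)=0$ otherwise. For $a<b<c<d$, the
differences
\[
\up(abd)-\up(abc),\qquad\up(abd)-\up(acd),\qquad\up(bcd)-\up(acd)
\]
are non-negative, and if all three vanish then $\up(abc)=\up(bcd)$. Let
$a,b,c,d$ be the entries at positions $i,\dots,i+3$ of a tuple in $\cM$. The
four triples above occupy positions $i,i+1,i+2$ in
$\partial_i\cM,\dots,\partial_{i+3}\cM$. So each difference, summed over
$\cM$, is at most $\epsilon|\cM|$. It follows that all but at most
$3m\epsilon|\cM|$ tuples have strictly monotone gaps.

Replacing each entry $a$ by $2^h-1-a$ and reversing the tuples if necessary,
we may assume that at least $|\cM|/4$ tuples have increasing gaps. Let
$\Gamma$ be the operation which discards the tuples whose gaps are not
increasing and replaces the others by their sequences of gaps. It does not
increase $\ell_1$-distances. Put $\cM'=\Gamma\cM$.

In a tuple with increasing gaps, deleting the $(i+1)$st entry deletes the
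$i$th gap. In a tuple with decreasing gaps, any deletion leaves the gaps
decreasing, and at least two gaps remain. Hence
$\lVert\partial_i\cM'-\Gamma\partial_{i+1}\cM\rVert_1\leq3m\epsilon|\cM|$, and
so
\[
\lVert\partial_i\cM'-\partial_j\cM'\rVert_1\leq(6m+1)\epsilon|\cM|
\leq28m\epsilon|\cM'|=\epsilon_{m-1}|\cM'|.\qedhere
\]
\end{proof}

If $R$ is a union of compositions of binary predicates and their converses, we
write $\Box_RX$ for the formula saying that $X$ holds at all $R$-successors of
$x$. It is written with guarded quantifiers and two variables, in length
linear in that of $R$.

\begin{theorem}
\label{theo:size}
There are finitely satisfiable \muGC-sentences $\psi_m$ $(m\geq3)$, of length
polynomial in $m$, such that every finite model of $\psi_m$ has more than
$\exp_{m-3}(2)$ elements.
\end{theorem}

\begin{proof}
We use two disjoint unary predicates, for \emph{simplices} and \emph{faces},
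and binary predicates $c_1,\dots,c_m$, $f_1,\dots,f_m$ and $e$. A \emph{strict
step} is a step along $c_{j+1}^{-1};c_j$ for some $j$. A \emph{level step} is a
step along $c_j^{-1};f_i;c_{j'}$ or its converse, where either $j<i$ and
$j'=j$, or $j>i$ and $j'=j-1$. The sentence $\psi_m$ says the following.
\begin{enumerate}
\item There is a simplex. Each simplex has exactly one $c_j$-successor, its
$j$th \emph{cell}, for each $j\leq m$. So does each face, for each $j<m$.
\item Each $f_i$ is an injective function from the set of simplices to the set
of faces.
\item Call a face \emph{deficient} if it is outside the range of some $f_i$.
Each deficient face has at least $1/\epsilon_m$ $e$-successors which are
simplices, and each simplex has at most one $e$-predecessor.
\item No path of strict and level steps contains infinitely many strict steps:
\[
\forall x\,[\mu Xx.[\nu Yx.(\Box_{\rm strict}X\wedge\Box_{\rm level}Y)](x)](x).
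\]
\end{enumerate}

In a finite model $\fA$, let the rank of an element be the greatest number of
strict steps on a path from it. By~4, this is less than $|A|$. Ranks decrease
along strict steps and are constant along level steps. So the ranks of the
cells of a simplex $a$ form an increasing $m$-tuple, and deleting its $i$th
entry gives the ranks of the cells of $f_i(a)$. Let $\cM$ be the multiset of
these $m$-tuples. By~2, $\partial_i\cM$ consists of the tuples of all
non-deficient faces and of some deficient ones. By~3, there are at most
$\epsilon_m|\cM|$ deficient faces. Hence $\cM$ is $\epsilon_m$-balanced, and
Lemma~\ref{lma:tower} gives $|A|>\exp_{m-3}(2)$.

To construct a model, take an $(\epsilon_m/m)$-balanced $\cM$ from
Lemma~\ref{lma:exists}. Create a simplex for each member of $\cM$. For each
$(m-1)$-tuple $\bar b$, create a list of $\max_i(\partial_i\cM)(\bar b)$ faces.
Let $f_i$ map the simplices $\bar a$ with $\partial_i\bar a=\bar b$ bijectively
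to an initial segment of this list. The number of deficient faces is at most
$\sum_i\lVert\partial_i\cM-\partial_1\cM\rVert_1\leq\epsilon_m|\cM|$, so $e$
can be chosen to satisfy~3. Give each simplex and face its own new cells,
labelled by the entries of its tuple. Labels decrease along strict steps and
are constant along level steps, so~4 holds.
\end{proof}

\section{Individual constants}
\label{sec:const}

Lemma~\ref{lma:reduction} relies on the freedom to take many copies of each
element. Without it, decidability is lost. The following is a finite-model
counterpart of a theorem of Bonatti and Peron~\cite{bp04} on arbitrary models,
and uses a grid construction of the same kind.

\begin{theorem}
Finite satisfiability is undecidable for \muGC{} extended by one individual
constant, or by one conjunct $\exists_{=1}x\,o(x)$.
\end{theorem}

\begin{proof}
Let $s$ and $v$ be partial injections, and let the distinguished element be the
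only one without an $s$-predecessor. Require
\[
\forall x\,[\mu Xx.(\Box_sX\wedge\Box_{v^{-1};s;v}X)](x),
\]
which says that the union of $s$ and $v^{-1};s;v$ is acyclic. A finite model is
then a single $s$-chain $0,\dots,N-1$, starting at the distinguished element.
Require further that the domain of $v$ be closed under $s$-predecessors, that
its range be closed under $s$-successors, and that $0$ be in the domain but not
the range. Acyclicity gives $v(i)<v(i+1)$ whenever both are defined. Hence $v$
is the map $i\mapsto i+w$ on $\{0,\dots,N-w-1\}$, for some $w\geq1$.
Conversely, every such shift meets the requirements.

Let a unary predicate be preserved by $v$ in both directions, and let it hold
at $0$ but at no other element outside the range of $v$. It then marks exactly
the multiples of $w$. Require it to hold at the last element. The other
elements now form a rectangle of width $w$, with $s$ and $v$ giving horizontal
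and vertical adjacency and with definable borders, and every rectangle arises
in this way. As usual, a \GC-sentence can then state that the rectangle is
labelled by a halting computation of a given Turing machine.
\end{proof}

\end{document}
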